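\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Fs}{\mathscr{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}
\newcommand{\simto}{\xrightarrow{\;\sim\;}}

\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exintro}[thmintro]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Infinitesimal deformation via the maximum principle]
{Infinitesimal deformation of $p$-adic differential equations via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
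By a theorem of A.~Pulita, a differential equation on a quasi-smooth Berkovich curve carries a canonical semi-linear action of every automorphism that moves each point by less than the radius of convergence. We give a short proof, for all the curves and ground fields of the original statement. The action is parallel transport, which is locally the sum of a Taylor series. The hypothesis makes this series converge at each point, and the finiteness of the Shilov boundary makes the convergence uniform.
\end{abstract}

\maketitle

\section*{Introduction}

Since the work of B.~Dwork and P.~Robba, the radius of convergence of the solutions has been a basic invariant of a $p$-adic differential equation. F.~Baldassarri \cite{Bal}, and then J.~Poineau and A.~Pulita \cite{PP}, studied it as a function on a Berkovich curve. One of its uses is to decide when a differential equation can be turned into a difference equation with the same solutions. For $q$-difference equations such a correspondence was found by Y.~Andr\'e and L.~Di Vizio over the Robba ring \cite{ADV}, and by Pulita over affinoid domains of the line \cite{Pu08}. The general statement is the main theorem of \cite{Pu17}. The purpose of this note is to prove it more simply.

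Let $K$ be a complete ultrametric field of characteristic $0$, let $X$ be a quasi-smooth $K$-analytic curve with a weak triangulation $S$, and let $\Fs$ be a differential equation on $X$. A point $t$ of $X$ with values in a complete algebraically closed field lies in a largest open disc $D(t,S)$ avoiding the skeleton of $S$. Inside it there is a largest open disc $D(t,\Fs)$ around $t$ on which $\Fs$ is trivial. An automorphism $\sigma$ of $X$ is \emph{$S$-infinitesimal} if it preserves all the discs $D(t,S)$, and $\Fs$ is \emph{$\sigma$-compatible} if $\sigma(t)\in D(t,\Fs)$ for all $t$.

\begin{thmintro}[{\cite[Thm.~4.3.1]{Pu17}}; cf. Thm.~\ref{thm:main}]\label{thm:intro}
Let $\sigma$ be $S$-infinitesimal and let $\Fs$ be $\sigma$-compatible. There is a unique isomorphism $\sigma^{\Fs}:\Fs\simto\sigma^*\Fs$ such that $\sigma^{\Fs}(s)=\sigma^*s$ for every solution $s$ of $\Fs$ on every disc $D(t,\Fs)$. Morphisms of $\sigma$-compatible differential equations commute with these isomorphisms.
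\end{thmintro}

Applied to each member of a family $\Sigma$ of automorphisms, this gives the deformation functor from $\Sigma$-compatible differential equations to $\Sigma$-modules.

\begin{exintro}\label{ex}
Let $K\supseteq\mathbb{Q}_p$, let $X=\{r<|T|<1\}$ with $S=\emptyset$, and let $\sigma(T)=qT$ with $0<r<|q-1|<1$. For the equation $Ty'=\lambda y$, $\lambda\in\mathbb{Z}_p$, one has $D(t,\Fs)=\{|T-t|<|t|\}$. This equation is $\sigma$-compatible, and its deformation is $y(qT)=q^\lambda y(T)$. No constant separates the displacement $|q-1||t|$ from the radius $|t|$ on the whole of $X$. So the hypothesis is only a pointwise one.
\end{exintro}

The fibre of $\sigma^{\Fs}$ at $t$ has to be the parallel transport from $t$ to $\sigma(t)$, and the problem is to show that this depends analytically on $t$. Suppose that a function $T$ is a coordinate on all the discs involved, and put $\partial=\nabla(d/dT)$. The transport of a section $m$ is then
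\begin{equation}\label{eq:intro}
\sum_{n\geq0}\frac{(T-\sigma^*T)^n}{n!}\;\sigma^*(\partial^n m).
\end{equation}
The terms are analytic, and by compatibility the series converges at every point. On an affinoid domain it converges in particular at the finitely many points of the Shilov boundary, so it converges uniformly. This is all the analysis we need. Over a large enough field the functions $T$ are the usual local coordinates of a semistable model, and uniqueness takes care of gluing and of descent to $K$. The same argument gives the version of the theorem for the action of a quasi-smooth analytic group (Corollary~\ref{cor:group}).

The proof in \cite{Pu17}, the only one we know in this generality, takes place on $X\times X$. It converts $\Fs$ into a stratification, and it uses the variation of the radius of convergence and of a radius function attached to $\sigma$ to assemble a union of tubes on which the stratification converges and which should contain the graph of $\sigma$. None of these steps occurs here. We also avoid a difficulty which that construction meets along the skeleton (Remark~\ref{rk:skeleton}). Beyond the foundations of analytic geometry, we quote only the semistable model attached to a triangulation, the maximum principle and the Ax--Sen--Tate theorem.

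The ingredients are not new. The series \eqref{eq:intro} is the Taylor isomorphism of Grothendieck and Berthelot \cite{Bt}, and it underlies \cite{Pu08,Pu17}. B.~Le Stum and A.~Quir\'os \cite{LSQ} obtain it from an isomorphism between rings of twisted differential operators, over an affinoid algebra with a global coordinate and for one fixed radius; see \cite{Hou} for several variables. \'Etale coordinates on semistable models are used in \cite{Bal} to compute radii of convergence, and the passage from the Shilov boundary to the whole domain is the mechanism of Dwork's transfer theorem \cite[IV.5]{DGS}. Our contribution is the observation that these tools, applied on $X$ itself, suffice for Theorem~\ref{thm:intro}.

\section{Notations}

The field $K$ has characteristic $0$ and is complete for an ultrametric absolute value, which may be trivial. Its valuation ring is $K^\circ$. Extensions $L/K$ are complete, and embeddings are isometric. Analytic spaces are those of \cite{Ber90}, and they are separated.

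A \emph{geometric point} of a $K$-analytic space $Z$ is an element $z\in Z(L)$, where $L/K$ is algebraically closed and non-trivially valued. We view it as a rational point of $Z_L$, and we keep its name when $L$ is enlarged. Every point of $Z$ lies under a geometric point, and two geometric points over the same point become equal in a common extension.

A quasi-smooth space is reduced, so a section of a vector bundle on it is determined by its values at geometric points. Sections glue along coverings by analytic domains for the G-topology \cite[\S1.3]{Ber93}.

\subsection{Quasi-smooth Berkovich curves}\label{ss:curves}
We follow \cite[\S\S2.1--2.2]{PP}. Fix a quasi-smooth curve $X$ and a \emph{weak triangulation} $S$, that is, a locally finite set of points of type $2$ or $3$ whose complement is a disjoint union of virtual open discs and annuli. The \emph{skeleton} $\Gamma_S$ is the locally finite graph formed by $S$ and the skeletons of these annuli. The components of $X-\Gamma_S$ are virtual open discs. On a connected component of $X$ that meets $S$, sending each of them to its boundary point defines a proper continuous retraction $\tau$ onto the skeleton.

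For every $L/K$ there is an induced weak triangulation $S_L$ of $X_L$. Over $\widehat{K^{\mathrm{alg}}}$ it is the preimage of $S$. From there on, each point $y$ of $S$ or $\Gamma_S$ is lifted to the point defined by the tensor norm on $\mathscr{H}(y)\ho L$.

The \emph{maximal disc} $D(t,S)$ of a geometric point $t\in X(L)$ is the component of $X_L-\Gamma_{S_L}$ containing $t$. It is an open disc, and its formation commutes with enlarging $L$. Its image in $X$ is a component of $X-\Gamma_S$ or a single point of $\Gamma_S$.

\subsection{Charts}
In this subsection $K$ is algebraically closed and $|K^\times|=\mathbb{R}_{>0}$. All analytic spaces are then strictly analytic, and all points of $\Gamma_S$ have type $2$.

\begin{definition}
A \emph{chart} is an analytic domain $V\subseteq X$, which is an affinoid, an open disc or an open annulus, together with a function $T\in\O(V)$ having the following property. For every geometric point $t\in V(L)$, the disc $D(t,S)$ is contained in $V_L$, and $T$ restricts to an open immersion $D(t,S)\to\mathbb{A}^{1,\mathrm{an}}_L$.
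\end{definition}

An injective power series maps open discs onto open discs, so $T$ identifies each open subdisc of $D(t,S)$ with an open disc of the line. The form $dT$ vanishes nowhere, so $d/dT$ is a derivation of $\O_V$. By Theorem~A \cite{Kie}, every vector bundle on $V$ is generated by its global sections.

We use the standard correspondence between triangulations and semistable models, which rests on \cite[Prop.~2.2, 2.3]{BL}. See \cite[\S6.3]{Duc} or \cite[\S1.3]{Boj}, and \cite[\S4]{BPR} for projective curves.

\begin{theorem}\label{thm:model}
Let $Y$ be a compact connected quasi-smooth curve. Let $S_Y$ be a finite set of points of type $2$ such that $Y-S_Y$ is a disjoint union of open discs and of finitely many open annuli, each annulus having two distinct boundary points. Then $Y$ is the generic fibre of a formal $K^\circ$-scheme $\mathfrak{Y}$ such that:
\begin{enumerate}
\item $\mathfrak{Y}$ is strictly semistable: it is a finite union of affine opens, each \'etale over $\operatorname{Spf}K^\circ\{T\}$ or over some $\operatorname{Spf}K^\circ\{T,T'\}/(TT'-a)$ with $0<|a|<1$;
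\item $S_Y$ is the set of points that specialize to generic points of the special fibre.
\end{enumerate}
\end{theorem}

The \emph{formal fibres}, i.e. the preimages of the closed points of the special fibre, therefore partition $Y-S_Y$ into open sets. This persists after extension of scalars, because the point over a generic point is lifted by the tensor norm. Recall also that, over an algebraically closed field, an \'etale morphism of formal schemes maps each formal fibre isomorphically onto a formal fibre \cite[Lemma~4.4]{Ber99}.

\begin{lemma}\label{lem:charts}
Every point $x\in X$ has a neighborhood which is a finite union of charts.
\end{lemma}

\begin{proof}
Each component of $X-S$, with its coordinate, is a chart. So let $x\in S$. Take a neighborhood $\Lambda$ of $x$ in $\Gamma_S$ formed by $x$ and by segments $[x,y_1],\dots,[x,y_k]$, $k\geq0$, which meet $S$ and each other only at $x$. Then $Y=\tau^{-1}(\Lambda)$ is a compact neighborhood of $x$, and Theorem~\ref{thm:model} applies with $S_Y=\{x,y_1,\dots,y_k\}$. Let $V$ be the generic fibre of one of the affine opens in (1), with its function $T$. We check that it is a chart.

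For $t\in V(L)$, the disc $D(t,S)$ lies in $Y_L-(S_Y)_L$ by \S\ref{ss:curves}. Being connected, it lies in the formal fibre of $t$, which is contained in $V_L$. Now $T$ maps this formal fibre isomorphically onto a formal fibre of $\{|T|\leq1\}$ or of $\{|a|\leq|T|\leq1\}$, and that is an open subset of the line.
\end{proof}

\subsection{Affinoid algebras}
The first lemma is the maximum principle, in the form we need.

\begin{lemma}\label{lem:max}
Let $Z$ be a reduced strictly affinoid space over a non-trivially valued field, and let $a_n\in\O(Z)$. If $\sum_n a_n(z)$ converges for every geometric point $z$, then $\sum_n a_n$ converges in $\O(Z)$.
\end{lemma}

\begin{proof}
The supremum norm defines the Banach topology of $\O(Z)$ \cite[6.2.4/1]{BGR}. It is the maximum over the Shilov boundary, which is a finite set \cite[Cor.~2.4.5]{Ber90}. Hence $\|a_n\|_{\sup}\to0$.
\end{proof}

The second lemma will remove the assumptions on the ground field. Here $K$ is arbitrary.

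\begin{lemma}\label{lem:descent}
There is an algebraically closed extension $\Omega/K$ with $|\Omega^\times|=\mathbb{R}_{>0}$ such that, for every $K$-affinoid algebra $A$, the elements of $A\ho_K\Omega$ fixed by all isometric $K$-automorphisms of $\Omega$ belong to $A$.
\end{lemma}

\begin{proof}
Choose real numbers $(r_i)_{i\in I}$ whose classes form a basis of the $\mathbb{Q}$-vector space $\mathbb{R}_{>0}/|K^\times|^{\mathbb{Q}}$. Let $K'$ be the completion of $K[u_i^{\pm1}:i\in I]$ for the Gauss norm with $|u_i|=r_i$. It is a field, since each non-zero element has a unique dominant monomial, and it is non-trivially valued. Put $\Omega=\widehat{K'^{\mathrm{alg}}}$.

Let $b\in A\ho_K\Omega$ be fixed. The Banach $K'$-space $A'=A\ho_KK'$ has a dense subspace of countable dimension, so it is isomorphic to $K'^n$ or to the space of null sequences in $K'$ \cite[Prop.~10.4]{Sch}. By the Ax--Sen--Tate theorem \cite{Ax}, the fixed field of $\mathrm{Gal}(K'^{\mathrm{alg}}/K')$ in $\Omega$ is $K'$. Applying this to each coordinate gives $b\in A'$, say $b=\sum_\nu b_\nu u^\nu$ with $b_\nu\in A$. Take $c\in\{2,3\}$ with $|c|=1$. For each $i$, the automorphism of $K'$ that multiplies $u_i$ by $c$ and fixes the other variables extends to $\Omega$. Thus $(c^{\nu_i}-1)b_\nu=0$ for all $i$ and $\nu$, and $b=b_0$.
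\end{proof}

\section{Linear differential equations}

A \emph{differential equation} is a locally free $\O_X$-module $\Fs$ of finite rank with a connection $\nabla$. Its \emph{solutions} are the sections killed by $\nabla$, and it is \emph{trivial} on a domain if it has a basis of solutions there. We write $\Fs(t)$ for the fibre at a geometric point $t$.

\subsection{Parallel transport}\label{ss:transport}
For a geometric point $t\in X(L)$, let $D(t,\Fs)$ be the largest open subdisc of $D(t,S)$ that contains $t$ and on which $\Fs_L$ is trivial. It is the disc on which all formal solutions at $t$ converge, so its formation commutes with enlarging $L$.

Let $t'$ be an $L$-point of $D=D(t,\Fs)$. Two subdiscs that meet are nested, hence $D(t',\Fs)=D$. Evaluation identifies the space of solutions on $D$ with $\Fs(t)$, and also with $\Fs(t')$. This defines the \emph{parallel transport}
\[
P_{t,t'}:\Fs(t)\simto\Fs(t'),\qquad s(t)\mapsto s(t')\quad(s\text{ a solution on }D).
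\]
It commutes with enlarging $L$, and $P_{t',t''}\circ P_{t,t'}=P_{t,t''}$. If $t'$ also lies in $D(t,\Fs')$ for a second equation $\Fs'$, then parallel transport commutes with every morphism of equations $\Fs\to\Fs'$. Indeed, on the smaller of the two discs such a morphism sends solutions to solutions.

\begin{lemma}\label{lem:taylor}
Let $(V,T)$ be a chart, $\partial=\nabla(d/dT)$ and $m\in\Fs(V)$. For every geometric point $t\in V(L)$ and every $L$-point $t'$ of $D(t,\Fs)$, the following series converges in $\Fs(t')$, and
\[
\sum_{n\geq0}\frac{(T(t)-T(t'))^n}{n!}\,(\partial^nm)(t')\;=\;P_{t,t'}\bigl(m(t)\bigr).
\]
\end{lemma}

\begin{proof}
The function $T$ identifies $D=D(t,\Fs)$ with an open disc of the line, centered at $T(t')$. Write $m_{|D}=\sum_j\varphi_js_j$, where $(s_j)$ is a basis of solutions and $\varphi_j\in\O(D)$. Then $\partial^nm=\sum_j\varphi_j^{(n)}s_j$. By Taylor's formula for $\varphi_j$, the series converges to $\sum_j\varphi_j(t)s_j(t')$.
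\end{proof}

\section{Deformation}

\subsection{$S$-infinitesimal automorphisms and $\sigma$-compatibility}
A $K$-automorphism $\sigma$ of $X$ is \emph{$S$-infinitesimal} if $\sigma_L$ restricts to an automorphism of $D(t,S)$ for every geometric point $t\in X(L)$. We often write $\sigma$ for $\sigma_L$. An equation $\Fs$ is \emph{$\sigma$-compatible} if
\begin{equation}\label{eq:compatible}
\sigma(t)\in D(t,\Fs)\qquad\text{for every geometric point }t.
\end{equation}

In \cite{Pu17} this condition is written $\R_S(x,\sigma)<\R_{S,1}(x,\Fs)$ for all $x\in X$. By definition the two sides are the distance from $t$ to $\sigma(t)$ and the radius of $D(t,\Fs)$, both divided by the radius of $D(t,S)$, for one chosen geometric point $t$ over $x$. The choice is immaterial, since the discs commute with enlarging $L$. So the two formulations agree.

A structure of \emph{$\sigma$-difference equation} on $\Fs$ is an $\O_X$-linear isomorphism $\Fs\simto\sigma^*\Fs$. A \emph{$\Sigma$-module} is a vector bundle with such a structure for each $\sigma$ in a family $\Sigma$.

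\subsection{Deformation}

\begin{theorem}\label{thm:main}
Let $\sigma$ be an $S$-infinitesimal automorphism of $X$ and let $\Fs$ be $\sigma$-compatible. Then $\sigma$ maps each disc $D(t,\Fs)$ into itself, and there is a unique isomorphism $\sigma^{\Fs}:\Fs\simto\sigma^*\Fs$ such that
\begin{equation}\label{eq:solutions}
\sigma^{\Fs}(s)=\sigma^*s
\end{equation}
for every geometric point $t$ and every solution $s$ on $D(t,\Fs)$. If $\alpha:\Fs\to\Fs'$ is a morphism of $\sigma$-compatible differential equations, then $\sigma^*(\alpha)\circ\sigma^{\Fs}=\sigma^{\Fs'}\circ\alpha$.
\end{theorem}

In any basis of $\Fs$ over $D(t,\Fs)$, if $A_\sigma$ is the matrix of $\sigma^{\Fs}$ and $y$ is the coordinate vector of $s$, then \eqref{eq:solutions} is the difference equation $y\circ\sigma=A_\sigma\,y$.

\begin{proof}
Proposition~\ref{prop:analytic} below, with $Z=X$, $f=\mathrm{Id}_X$ and $g=\sigma$, gives an isomorphism $\sigma^{\Fs}$ whose fibre at each geometric point $t$ is $P_{t,\sigma(t)}$.

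Let $D=D(t,\Fs)$ and let $t'$ be a geometric point of $D$. After enlarging $L$ we have $D(t',\Fs)=D$, so $\sigma(t')\in D$ by \eqref{eq:compatible}. Thus $\sigma(D)\subseteq D$. Both sides of \eqref{eq:solutions} take the value $s(\sigma(t'))$ at each such $t'$, so they are equal. Conversely, \eqref{eq:solutions} determines the fibre of $\sigma^{\Fs}$ at $t$. This gives uniqueness, even if only one $t$ is used over each point of $X$. The assertion about $\alpha$ can be checked on fibres, where it holds by \S\ref{ss:transport}.
\end{proof}

\begin{proposition}\label{prop:analytic}
Let $Z$ be a quasi-smooth $K$-analytic space, and let $f,g:Z\to X$ be morphisms such that $g(z)\in D(f(z),\Fs)$ for every geometric point $z$ of $Z$. There is a unique isomorphism $P:f^*\Fs\simto g^*\Fs$ whose fibre at each $z$ is $P_{f(z),g(z)}$.
\end{proposition}

\begin{proof}
A morphism with these fibres is an isomorphism, and there is at most one over any analytic domain of $Z$. Local constructions therefore glue, and we may work locally for the G-topology of $Z$.

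\emph{Assume first that $K$ is algebraically closed and $|K^\times|=\mathbb{R}_{>0}$.} By Lemma~\ref{lem:charts} we may suppose that $Z$ is affinoid and that $f$ maps it into a chart $(V,T)$. Then so does $g$, because $g(z)\in D(f(z),S)\subseteq V_L$. Since $\Fs_{|V}$ is generated by global sections, we may also suppose that $f^*\Fs$ has a basis $f^*m_1,\dots,f^*m_r$ with $m_i\in\Fs(V)$, and that $g^*\Fs$ is free. Put
\begin{equation}\label{eq:series}
P(f^*m_i)\;:=\;\sum_{n\geq0}\frac{(f^*T-g^*T)^n}{n!}\;g^*(\partial^nm_i).
\end{equation}
By Lemma~\ref{lem:taylor}, at each geometric point $z$ this series converges to $P_{f(z),g(z)}(m_i(f(z)))$. By Lemma~\ref{lem:max}, applied to its coordinates in a basis of $g^*\Fs$, it converges to a section of $g^*\Fs$. So \eqref{eq:series} defines a morphism with the required fibres.

\emph{Now let $K$ be arbitrary.} We may suppose that $Z$ is affinoid, with algebra $A$, and that $f^*\Fs$ and $g^*\Fs$ are free. Let $\Omega$ be as in Lemma~\ref{lem:descent}. The first case provides $P$ over $Z_\Omega$, which we view as a matrix with entries in $A\ho_K\Omega$. A geometric point of $Z_\Omega$ is a pair $(z,\iota)$, with $z\in Z(L)$ and $\iota:\Omega\to L$ a $K$-embedding. The value $P(z,\iota)=P_{f(z),g(z)}$ does not depend on $\iota$. For every isometric $K$-automorphism $\gamma$ of $\Omega$ we thus have
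\[
(\gamma P)(z,\iota)=P(z,\iota\circ\gamma)=P(z,\iota).
\]
Hence $\gamma P=P$, and $P$ has entries in $A$. It has the required fibres on $Z$, since every geometric point of $Z$ lifts to $Z_\Omega$ after enlarging $L$.
\end{proof}

For a family $\Sigma$ of $S$-infinitesimal automorphisms, Theorem~\ref{thm:main} gives the functor
\[
\mathrm{Def}_{S,\Sigma}:(\Fs,\nabla)\longmapsto\bigl(\Fs,(\sigma^{\Fs})_{\sigma\in\Sigma}\bigr)
\]
from equations compatible with all $\sigma\in\Sigma$ to $\Sigma$-modules. It changes neither the underlying bundles nor the morphisms, so it is exact and faithful.

\begin{remark}\label{rk:skeleton}
The construction of \cite{Pu17} pulls the stratification back along $\Delta_\sigma=(\sigma,\mathrm{Id}_X)$, so it needs a domain of convergence containing $\Delta_\sigma(X)$. Over the skeleton, the proof of \cite[Lemma~4.3.3]{Pu17} allows arbitrarily thin tubes around the diagonal, on the ground that $\sigma(x)=x$ places $\Delta_\sigma(x)$ on the diagonal. This step needs a further argument, because a point of $X\times X$ is not determined by its two projections. In Example~\ref{ex}, $\sigma$ fixes the point $x$ of the skeleton with $|T|(x)=\rho$, yet the difference of the two coordinates has absolute value $|q-1|\rho\neq0$ at $\Delta_\sigma(x)$. The question does not arise in Proposition~\ref{prop:analytic}, which uses the hypothesis at the points of the skeleton in the same way as at all others.
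\end{remark}

\subsection{Analyticity of the action of a group}
Let $G$ be a quasi-smooth $K$-analytic group acting on $X$ through $\mu:G\times X\to X$, and let $p_X:G\times X\to X$ be the projection. A geometric point $h\in G(L)$ defines an automorphism $\sigma_h$ of $X_L$. We call $\Fs$ \emph{$G$-compatible} if, for every such $h$, the automorphism $\sigma_h$ is $S_L$-infinitesimal and $\Fs_L$ is $\sigma_h$-compatible.

\begin{corollary}[{cf. \cite[\S4.5]{Pu17}}]\label{cor:group}
If $\Fs$ is $G$-compatible, there is a unique isomorphism $p_X^*\Fs\simto\mu^*\Fs$ that restricts to $\sigma_h^{\Fs_L}$ on $\{h\}\times X_L$ for every geometric point $h$ of $G$. It is functorial in $\Fs$, and it satisfies the cocycle condition on $G\times G\times X$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:analytic} with $Z=G\times X$, $f=p_X$ and $g=\mu$. All the assertions can be checked on fibres. At a geometric point $(h',h,t)$, the cocycle condition is the identity $P_{ht,h'ht}\circ P_{t,ht}=P_{t,h'ht}$.
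\end{proof}

\end{document}
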